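\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\title[Mean Values of Real Powers]{Mean Values of Exponential Sums over Real Powers Below the Exponent $\theta^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For non-integer $\theta>1$, let $r_0$ be the least positive integer $r$ such that
\[ \int_{-\kappa}^{\kappa}\Big|\sum_{X<x\le 2X}e(\alpha x^\theta)\Big|^{2r}\d\alpha\ll_\epsilon\kappa X^{2r-\theta+\epsilon} \]
whenever $X,\kappa\ge1$. Bhargava recently showed that $2r_0\le\theta^2+O(\theta^{3/2})$. We prove that $2r_0\le\theta^2-\theta+O(\theta^{1/2})$ for every non-integer $\theta$, a bound of the same shape as that of Bourgain and Wooley for integer exponents. For almost every $\theta$ we lower the order of magnitude, obtaining $2r_0\le1.09\,\theta^{3/2}+O(\theta)$. The same bounds follow for the number of variables needed in the asymptotic formula in Waring's problem with exponent $\theta$.
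\end{abstract}

\maketitle

\section{Introduction}

The treatment of Waring's problem with a non-integer exponent $\theta>1$ by the circle method rests on the estimate
\begin{equation}\label{eq:mean}
\int_{-\kappa}^{\kappa}|g(\alpha)|^{2r}\d\alpha\ll\kappa X^{2r-\theta+\epsilon},\qquad\text{where}\quad g(\alpha)=\sum_{X<x\le2X}e(\alpha x^\theta)
\end{equation}
and $X,\kappa\ge1$. If \eqref{eq:mean} holds for one positive integer $r$, it holds for all larger ones, and diagonal solutions show that it fails for $r<\theta$. Deshouillers \cite{Des} implicitly obtained it with $r\ll\theta^3\log\theta$, and Arkhipov and Zhitkov \cite{AZ} with $r\ll\theta^2\log\theta$. After the proof of the main conjecture in Vinogradov's mean value theorem \cite{BDG,WooNEC}, Poulias \cite{Pou} reached $2r\ge(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)$. The best previous result known to us is that of Bhargava \cite{Bha}, who proved \eqref{eq:mean} for $\theta>3$ and $2r\ge\theta^2+9\theta^{3/2}$. For an integer exponent $k$, Bourgain \cite{Bou} and Wooley \cite{WooNEC} need only $2r\ge k^2-k+O(k^{1/2})$. Our first theorem gives the same two leading terms for non-integer exponents.

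\begin{theorem}\label{thm:all}
Let $\theta>1$ be a non-integer. Then \eqref{eq:mean} holds for $2r\ge\lceil\theta\rceil(\lceil\theta\rceil+1)$. If $\theta$ exceeds a suitable absolute constant, then \eqref{eq:mean} holds for
\[ 2r\ge\theta^2-\theta+9\theta^{1/2}. \]
\end{theorem}

The first assertion already improves on \cite{Bha} for every $\theta>3$. For typical exponents, a quadratic number of variables is not needed at all.

\begin{theorem}\label{thm:ae}
For Lebesgue almost every $\theta>3$, the estimate \eqref{eq:mean} holds for
\[ 2r\ge\tfrac{4\sqrt6}{9}\,\theta^{3/2}+10\theta. \]
\end{theorem}

Here $4\sqrt6/9=1.088\ldots$. We deduce Theorem \ref{thm:ae} from a more precise statement.

\begin{theorem}\label{thm:general}
Let $J$ and $k$ be integers with $2\le J\le k$. For almost every $\theta$ with $1<\theta\le J(k-J/2)$, the estimate \eqref{eq:mean} holds for $2r\ge Jk(k+1)/2$.
\end{theorem}

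For example, $2r=12$ suffices for almost every $\theta<4$, and $2r=112$ for almost every $\theta<20$.

These estimates apply to the two counting problems considered in \cite{Bha}. Let $\widetilde G_0(\theta)$ be the least $s_0$ such that, for every $s\ge s_0$ and every fixed $\tau>0$, the number of $\mathbf x\in\mathbb N^s$ with $|x_1^\theta+\cdots+x_s^\theta-\Lambda|<\tau$ is asymptotic, as $\Lambda\to\infty$, to $2\tau\mathfrak J_s(\Lambda)$, where
\[ \mathfrak J_s(\Lambda)=\Gamma(1+1/\theta)^s\,\Gamma(s/\theta)^{-1}\Lambda^{s/\theta-1}. \]
Define $\widetilde G_1(\theta)$ in the same way for the equation $\lfloor x_1^\theta\rfloor+\cdots+\lfloor x_s^\theta\rfloor=N$, with main term $\mathfrak J_s(N)$.

\begin{corollary}\label{cor:G}
Let $i\in\{0,1\}$. For all non-integer $\theta>3$ one has
\[ \widetilde G_i(\theta)\le\lceil\theta\rceil(\lceil\theta\rceil+1)+1\qquad\text{and}\qquad\widetilde G_i(\theta)\le\theta^2-\theta+O(\theta^{1/2}). \]
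For almost every $\theta>3$ one has $\widetilde G_i(\theta)\le\frac{4\sqrt6}{9}\theta^{3/2}+10\theta+3$.
\end{corollary}

Our methods draw on several earlier ideas. The first part of Theorem \ref{thm:all} is Bourgain's refinement of Hua's lemma \cite{Bou}, carried over to real exponents. The second part imitates Wooley's saving of a factor $X$ on the minor arcs \cite{WooAF}. That saving comes from translation invariance, which is not available here. We recover it from the spacing of Taylor coefficients on short intervals, as in Vinogradov's method in the form given by Heath-Brown \cite{HB}. We also use the small cap theorem of Jeong and Oh \cite{JO}, which Wang \cite{Wang} has inserted into that method to obtain pointwise bounds. For Theorem \ref{thm:general} we regard $x_1^\theta+\cdots+x_l^\theta$ as a function of $\theta$ and apply Zahl's theorem \cite{Zahl} on tangencies of plane curves. The link between such tangencies and one-parameter families of projections is due to K\"aenm\"aki, Orponen and Venieri \cite{KOV}. Averages over the exponent have also been used in the study of pair correlation; see \cite{RT}.

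Section \ref{sec:prelim} collects the results that we quote and puts them in the form we need. Theorem \ref{thm:all} is proved in Section \ref{sec:all}, and the remaining results in Section \ref{sec:ae}. Section \ref{sec:conc} discusses the expected optimal range $r\ge\theta$, which we do not reach. We write $e(t)=e^{2\pi it}$ and $\T=\R/\mathbb Z$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. Implicit constants may depend on $\theta$, $\epsilon$ and other fixed parameters, but never on $X$ or $\kappa$. The value of $\epsilon>0$ may change from line to line.

\section{Preliminary Lemmas}\label{sec:prelim}

\begin{lemma}\label{lem:reduce}
To prove \eqref{eq:mean} for given $\theta$ and $r$, it suffices to do so when $\kappa=1$ and $X$ is a large power of two.
\end{lemma}

\begin{proof}
For finite $\mathcal A\subset\mathbb N$, let $V(\mathcal A;\delta)$ count the solutions of $|\sum_{i\le r}(x_i^\theta-y_i^\theta)|<\delta$ with all variables in $\mathcal A$. The usual argument with the Fej\'er kernel (see \cite[Lemma 3.2]{Pou}) gives
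\begin{equation}\label{eq:fejer}
\int_{-\kappa}^{\kappa}\Big|\sum_{x\in\mathcal A}e(\alpha x^\theta)\Big|^{2r}\d\alpha\asymp\kappa V(\mathcal A;1/(2\kappa))\qquad(\kappa>0).
\end{equation}
Now $V$ increases with $\mathcal A$ and with $\delta$, and $(X,2X]\subseteq(Y,2Y]\cup(2Y,4Y]$ for the power of two $Y$ with $Y\le X<2Y$.
\end{proof}

From now on $X$ is a large power of two. For $1\le J\le k$, consider the curve
\begin{equation}\label{eq:curve}
\bG(t)=\big(t,\ldots,t^{k-J},\,t^\theta,\,t^\theta\log t,\ldots,t^\theta(\log t)^{J-1}\big)\in\R^k\qquad(1\le t\le2).
\end{equation}

\begin{lemma}\label{lem:dec}
Let $L$ be a power of two, and partition $(1,2]$ into intervals $I$ of length $1/L$. For each $I$, let $F_I(\mathbf y)$ be the sum of $e(\mathbf y\cdot\bG(t))$ over a finite, possibly empty, set of points $t\in I$. Let $B\subset\R^k$ be an axis-parallel box with centre $\mathbf b$ and side lengths $\ell_j\ge L^k$. Then for $p\ge k(k+1)$ one has
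\[ \int_B\Big|\sum_IF_I\Big|^p\d\mathbf y\ll L^{p-1-k(k+1)/2+\epsilon}\sum_I\int_{\R^k}|F_I|^p\prod_{j=1}^k\Big(1+\frac{|y_j-b_j|}{\ell_j}\Big)^{-p-2}\d\mathbf y, \]
uniformly for $\theta$ in a compact interval containing no integer.
\end{lemma}

\begin{proof}
On substituting $t=e^v$, the function $1$ and the coordinates of $\bG$ become a fundamental system of solutions of a linear differential equation with constant coefficients, because $\theta$ is not an integer. Their Wronskian does not vanish, so $|\det(\bG',\ldots,\bG^{(k)})|\gg1$. Let $t_I$ be the centre of $I$, fix $C\ge1$, and put
\[ U_I=\Big\{\bG(t_I)+\sum_{j=1}^ka_j\bG^{(j)}(t_I):|a_j|\le CL^{-j}\Big\}. \]
The decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}, in the form \cite[Lemma 3.6]{GLYZ}, states that if $\widehat{f_I}$ is supported in $U_I$ for each $I$, then
\[ \Big\|\sum_If_I\Big\|_{k(k+1)}\ll L^\epsilon\Big(\sum_I\|f_I\|_{k(k+1)}^2\Big)^{1/2}. \]
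The constant is uniform given an upper bound for $\|\bG\|_{C^{k+1}}$ and a lower bound for the determinant. H\"older's inequality and the standard interpolation with the trivial $L^\infty$ bound give
\[ \Big\|\sum_If_I\Big\|_p^p\ll L^{p-1-k(k+1)/2+\epsilon}\sum_I\|f_I\|_p^p\qquad(p\ge k(k+1)). \]
Apply this to $f_I=F_I\prod_j\psi((y_j-b_j)/\ell_j)$, where $\psi$ is a Schwartz function with $|\psi|\ge1$ on $[-1,1]$ and $\widehat\psi$ compactly supported. The support condition holds because, for $C$ large, $U_I$ contains the relevant $O(L^{-k})$-neighbourhood of $\bG(I)$.
\end{proof}

The next result is \cite[Theorem 1.1]{JO}. Its case $\omega=0$ is Vinogradov's mean value theorem.

\begin{lemma}[Jeong--Oh]\label{lem:JO}
Let $d\ge4$, $p\ge2$ and $0\le\omega\le d$. Let $M\in\mathbb N$, let $H$ be an interval of length $M^{-\omega}$, and suppose that $|a_h|\le1$. Then
\[ \int_{[0,1]^{d-1}\times H}\Big|\sum_{h=1}^Ma_he(\gamma_1h+\cdots+\gamma_dh^d)\Big|^p\d\bg\ll M^\epsilon\big(M^{p/2-\omega}+M^{p-d(d+1)/2}\big). \]
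\end{lemma}

For the rest of this section, fix $J\ge2$ and $C\ge1$, and put $q=J/(J-1)$. Let $\mathcal P$ be the set of real polynomials of degree less than $J$ with coefficients in $[-C,C]$. We identify a polynomial $P$ with its coefficient vector in $\R^J$, write $|P|$ for the maximum norm of this vector, and write $P^\delta$ for the $\delta$-neighbourhood of the graph of $P$ over $[0,1]$. The following is the polynomial case of \cite[Theorem 1.11]{Zahl}.

\begin{lemma}[Zahl]\label{lem:zahl}
Let $0<\delta<1$ and $\mathcal F\subseteq\mathcal P$. Suppose that every ball of radius $\rho\ge\delta$ in $C^{J-1}([0,1])$ contains at most $\rho/\delta$ elements of $\mathcal F$. Then
\[ \Big\|\sum_{P\in\mathcal F}\chi_{P^\delta}\Big\|_{L^q(\R^2)}^q\ll\delta^{1-\epsilon}\,\#\mathcal F. \]
\end{lemma}

We shall have control of the number of close pairs, rather than of each ball. This is enough.

\begin{lemma}\label{lem:energy}
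Let $P_1,\ldots,P_N\in\mathcal P$, with repetitions allowed, and let $0<\delta<1/2$. Suppose that
\[ \#\{(i,j):|P_i-P_j|\le\rho\}\le A\rho N^2\qquad(\delta\le\rho\le1). \]
Then
\[ \int_0^1\!\!\int_\R\#\{i:|P_i(v)-y|\le C\delta\}^q\d y\d v\ll(N/\delta)^\epsilon A^{q-1}(\delta N)^q. \]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is a power of two. In this proof a cube means a half-open dyadic cube $Q\subset\R^J$ with side $\ell(Q)\in[\delta,1]$. Let $N(Q)=\#\{i:P_i\in Q\}$, and let $D_i$ be the maximum of $N(Q)\delta/\ell(Q)$ over the cubes containing $P_i$. Then $1\le D_i\le N$ and
\[ \sum_iD_i\le\sum_QN(Q)^2\delta/\ell(Q)\ll A\delta^{1-\epsilon}N^2. \]
It suffices to treat each of the $O(\log 2N)$ classes $\mathcal I=\{i:D/2<D_i\le D\}$, where $D\ge1$ is a power of two. A cube $Q$ contains at most $D\ell(Q)/\delta$ members of $\mathcal I$.

List $\mathcal I$ in such a way that the members of each cube are consecutive, and deal the list cyclically into $D$ subfamilies. Each subfamily has at most $\ell(Q)/\delta$ members in each cube $Q$. In particular, it splits into $2^J$ parts which are $\delta$-separated. By the equivalence of norms on $\R^J$, each part satisfies the hypothesis of Lemma \ref{lem:zahl} with $c\delta$ in place of $\delta$, for a small constant $c>0$. The strip $|P(v)-y|\le C\delta$ is covered by $O(1)$ fixed vertical translates of $P^{c\delta}$. Thus Lemma \ref{lem:zahl} and the inequalities of Minkowski and H\"older bound the integral for the class $\mathcal I$ by $O(\delta^{1-\epsilon}D^{q-1}\#\mathcal I)$. Since $1<q\le2$, we have
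\[ D^{q-1}\#\mathcal I=(D\,\#\mathcal I)^{q-1}(\#\mathcal I)^{2-q}\ll(A\delta^{1-\epsilon}N^2)^{q-1}N^{2-q}, \]
and the lemma follows.
\end{proof}

\section{Mean Value Estimates for Every Exponent}\label{sec:all}

We first decouple $g$ into sums over short intervals, on which the phase is essentially a polynomial. The low coefficients of this polynomial are integrated out in the process. The high coefficients depend on $\alpha$ and on the position of the interval, and we show that they usually determine both. Each point of the coefficient space is then counted once, rather than once for each interval, and this saves almost a factor $X$. The exceptional configurations are rare enough to be handled by a lower moment.

Let $M\le X$ be a power of two and let $k\ge2$. Put
\[ L=X/M,\qquad\Delta=L^kX^{-\theta},\qquad\mathcal N=\{X,X+M,\ldots,2X-M\}. \]
For $n\in\mathcal N$, define $g_n(\alpha)=\sum_{h=1}^Me(\alpha(n+h)^\theta)$, so that $g=\sum_ng_n$, and define
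\[ \Phi_p(\alpha,n)=\int_{\T^{k-1}}\Big|\sum_{h=1}^Me\big(\beta_1h+\cdots+\beta_{k-1}h^{k-1}+\alpha(n+h)^\theta\big)\Big|^p\d\bb. \]

\begin{lemma}\label{lem:window}
Let $p\ge k(k+1)$. Uniformly in $\alpha_0\in\R$ and $\mathcal M\subseteq\mathcal N$, one has
\[ \int_{\alpha_0}^{\alpha_0+\Delta}\Big|\sum_{n\in\mathcal M}g_n(\alpha)\Big|^p\d\alpha\ll X^{\epsilon-\theta}L^{p-1}M^{k(k-1)/2}\sum_{n\in\mathcal M}\int_\R\frac{\Phi_p(\alpha_0+v\Delta,n)}{(1+|v|)^{p+2}}\d v. \]
\end{lemma}

\begin{proof}
Put
\[ G(\alpha,\bb)=\sum_{n\in\mathcal M}\ \sum_{n<x\le n+M}e(\beta_1x+\cdots+\beta_{k-1}x^{k-1}+\alpha x^\theta). \]
This is a trigonometric polynomial of degree at most $(2X)^j$ in $\beta_j$. Convolving with a product of de la Vall\'ee Poussin kernels and using H\"older's inequality, we get
\[ |G(\alpha,\mathbf 0)|^p\ll X^{k(k-1)/2}\int_{\T^{k-1}}|G(\alpha,\bb)|^p\d\bb. \]
In the variables $y_j=X^j\beta_j$ $(j<k)$ and $y_k=X^\theta\alpha$, the phase in $G$ is $\mathbf y\cdot\bG(x/X)$, with $J=1$ in \eqref{eq:curve}. Apply Lemma \ref{lem:dec} to the box given by $0\le\beta_j\le X^k$ and $\alpha_0\le\alpha\le\alpha_0+\Delta$. By periodicity in $\bb$, we obtain
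\[ \int_{\alpha_0}^{\alpha_0+\Delta}\!\!\int_{\T^{k-1}}|G|^p\d\bb\d\alpha\ll L^{p-1-k(k+1)/2+\epsilon}\Delta\sum_{n\in\mathcal M}\int_\R\frac{\Phi_p(\alpha_0+v\Delta,n)}{(1+|v|)^{p+2}}\d v. \]
Here we have used the fact that the substitution $x=n+h$ induces a measure-preserving change of the variables $\bb$. Finally, $X^{k(k-1)/2}L^{-k(k+1)/2}\Delta=X^{-\theta}M^{k(k-1)/2}$.
\end{proof}

When $M=1$ we have $\Phi_p=1$. Hence, for every $k\ge2$ and every interval $W$ of length $X^{k-\theta}$,
\begin{equation}\label{eq:hua}
\int_W|g(\alpha)|^{k(k+1)}\d\alpha\ll X^{k(k+1)-\theta+\epsilon}.
\end{equation}

Now put $K=\lceil\theta\rceil$, and fix $k$ and $a$ with
\begin{equation}\label{eq:params}
5\le k\le K-2,\qquad 1/(k+1)<a\le1/2.
\end{equation}
Choose $M$ with $X^a/2<M\le X^a$, and set
\[ \lambda=\theta/(1-a),\qquad d=\lfloor\lambda\rfloor,\qquad\gamma_j(\alpha,n)=\binom{\theta}{j}\alpha n^{\theta-j}. \]
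Since $aK>1$, we have $K(1-a)<\theta$, and so $d\ge K$. Let $\mathcal G=\Delta\mathbb Z\cap[0,1]$. Two pairs $(\alpha,n)$ and $(\alpha',n')$ in $\mathcal G\times\mathcal N$ are called \emph{close} if
\[ \|\gamma_j(\alpha,n)-\gamma_j(\alpha',n')\|\le M^{-j}\qquad(k\le j\le d). \]
The pair $(\alpha,n)$ is \emph{crowded} if it is close to some $(\alpha',n')$ with $n'\ne n$, and \emph{isolated} otherwise. The count in the next proof resembles the Erd\H os--Kahane argument (see \cite{PSS}).

\begin{lemma}\label{lem:spacing}
Assume \eqref{eq:params}.
\begin{enumerate}
\item[(i)] Each pair $(\alpha,n)$ is close to $O(1)$ pairs of the form $(\alpha',n)$.
\item[(ii)] The number of crowded pairs is $O\big(LX^3\prod_{j=k+2}^K(1+X^{2-aj})\big)$.
\item[(iii)] If $aK\ge4$, then every pair with $\alpha\ge\frac12X^{K-2-\theta}$ is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(\alpha,n)$ and $(\alpha',n')$ are close. Put $\nu=n'-n$ and $D_j=\gamma_j(\alpha',n')-\gamma_j(\alpha,n)$. For $k\le j\le d$ there are integers $w_j$ with $|D_j-w_j|\le M^{-j}$. For $j\ge K$ we have $D_j\ll X^{\theta-j}=o(1)$, so $w_j=0$. With $c_j=j/(\theta-j+1)$ one has $\gamma_{j-1}(\alpha,n)=c_jn\gamma_j(\alpha,n)$, whence $D_{j-1}=c_j(n'D_j+\nu\gamma_j(\alpha,n))$. Therefore
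\begin{equation}\label{eq:rec}
w_{j-1}=c_jn'w_j+c_j\nu\gamma_j(\alpha,n)+O(XM^{-j})\qquad(k<j\le d).
\end{equation}
The error term is $o(1)$, by \eqref{eq:params}.

If $\nu=0$, descending induction in \eqref{eq:rec} shows that every $w_j$ vanishes. Then $|D_k|\le M^{-k}$, so $\alpha-\alpha'\ll X^{k-\theta}M^{-k}=\Delta$. This proves (i).

For (ii), fix $n\ne n'$, and count the possible sequences $w_K,w_{K-1},\ldots,w_k$. We have $w_K=0$, and \eqref{eq:rec} leaves $O(|\nu|)$ choices for $w_{K-1}$. Once $w_j$ and $w_{j-1}$ are known, \eqref{eq:rec} confines $\alpha$ to an interval of length
\[ O\big(X^{j+1-\theta}M^{-j}|\nu|^{-1}\big). \]
On this interval $\nu\gamma_{j-1}(\alpha,n)$ varies by $O(X^2M^{-j})$. So if $j\ge k+2$, then \eqref{eq:rec} with $j-1$ in place of $j$ leaves $O(1+X^2M^{-j})$ choices for $w_{j-2}$. At the end, $w_{k+1}$ and $w_k$ confine $\alpha$ to an interval of length $O(\Delta X^2/|\nu|)$, which contains $O(X^2/|\nu|)$ points of $\mathcal G$. There are thus
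\[ O\Big(X^2\prod_{j=k+2}^K(1+X^2M^{-j})\Big) \]
possible values of $\alpha$. Summing over the at most $LX$ choices of $(n,n')$ gives (ii).

In case (iii) we have $(K+1)(1-a)<\theta$, so $d\ge K+1$. Also $w_{K+1}=w_K=0$ and $|\gamma_{K+1}(\alpha,n)|\gg X^{-3}$. Thus \eqref{eq:rec} gives $\nu\ll X^4M^{-K-1}\ll M^{-1}$, and hence $\nu=0$.
\end{proof}

We split $g=g^\flat+g^\sharp$ on $[0,1]$ as follows. For $\alpha\in[\alpha_0,\alpha_0+\Delta)$ with $\alpha_0\in\mathcal G$, let $g^\flat(\alpha)$ be the sum of $g_n(\alpha)$ over those $n$ for which $(\alpha_0,n)$ is isolated, and let $g^\sharp(\alpha)$ be the sum over the remaining $n$.

\begin{lemma}\label{lem:two}
Assume \eqref{eq:params}, and put $p_0=k(k+1)$ and $p_1=\lambda(\lambda-1)$. Then
\begin{align}
\int_0^1|g^\sharp(\alpha)|^{p_0}\d\alpha&\ll X^{p_0-\theta+3+\epsilon}\prod_{j=k+2}^K(1+X^{2-aj}),\label{eq:sharp}\\
\int_0^1|g^\flat(\alpha)|^{p_1}\d\alpha&\ll X^{p_1-\theta-1+a+\epsilon}.\label{eq:flat}
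\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:JO}, with degree $k-1$ and $\omega=0$, shows that $\Phi_{p_0}(\alpha,n)\ll M^{p_0-k(k-1)/2+\epsilon}$ uniformly in $\alpha$ and $n$. Apply Lemma \ref{lem:window} and sum over $\alpha_0\in\mathcal G$. The left side of \eqref{eq:sharp} is then $\ll X^{p_0-\theta+\epsilon}L^{-1}$ times the number of crowded pairs, and Lemma \ref{lem:spacing}(ii) completes the proof of \eqref{eq:sharp}.

For \eqref{eq:flat} write $p=p_1$, and note that $p\ge K(K-1)\ge k(k+1)$. Put $S_H(\bg)=\sum_{h\le H}e(\gamma_1h+\cdots+\gamma_dh^d)$ and
\[ \Psi(\gamma_k,\ldots,\gamma_d)=\int_{\T^{k-1}}\max_{H\le M}|S_H(\bg)|^p\d\gamma_1\cdots\d\gamma_{k-1}. \]
By partial summation, $\Psi$ changes by at most a bounded factor when each $\gamma_j$ is moved by at most $M^{-j}$. Completing the sum $S_H$, which only shifts $\gamma_1$, gives
\begin{equation}\label{eq:complete}
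\Psi(\gamma_k,\ldots,\gamma_d)\ll M^\epsilon\int_{\T^{k-1}}|S_M(\bg)|^p\d\gamma_1\cdots\d\gamma_{k-1}.
\end{equation}

Let $\alpha_0\in\mathcal G$ and $0\le h\le M$. Expand $\alpha_0(n+h)^\theta$ in powers of $h$ to degree $d$, and $v\Delta(n+h)^\theta$ to degree $k-1$. The two remainders have derivatives
\[ O(X^{\theta-d-1}M^d)=O(1/M)\qquad\text{and}\qquad O(|v|\Delta X^{\theta-k}M^{k-1})=O(|v|/M), \]
where we have used $(d+1)(1-a)>\theta$. The terms of degree below $k$ can be absorbed into $\bb$. So partial summation gives
\[ \Phi_p(\alpha_0+v\Delta,n)\ll(1+|v|)^p\,\Psi\big(\gamma_k(\alpha_0,n),\ldots,\gamma_d(\alpha_0,n)\big). \]
Let $\Sigma$ be the sum of these values of $\Psi$ over all isolated pairs $(\alpha_0,n)$. By Lemma \ref{lem:window},
\begin{equation}\label{eq:flat2}
\int_0^1|g^\flat(\alpha)|^p\d\alpha\ll X^{\epsilon-\theta}L^{p-1}M^{k(k-1)/2}\,\Sigma.
\end{equation}

To each isolated pair attach the box in $\T^{d-k+1}$ defined by $\|\gamma_j-\gamma_j(\alpha_0,n)\|\le\frac12M^{-j}$ for $k\le j\le d$. If two boxes meet then the pairs are close, so by Lemma \ref{lem:spacing}(i) the boxes have bounded overlap. Put $\omega=(d-\theta)/a$. Then $0\le\omega\le d$ and $X^{\theta-d}\asymp M^{-\omega}$, so $\|\gamma_d\|\ll M^{-\omega}$ on every box. Hence \eqref{eq:complete} and Lemma \ref{lem:JO} give
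\[ \Sigma\ll M^{k+\cdots+d+\epsilon}\big(M^{p/2-\omega}+M^{p-d(d+1)/2}\big). \]
The function $y(y+1)-2(y-\theta)/a$ is increasing for $y\ge K$, and equals $\lambda(\lambda-1)$ at $y=\lambda$. Therefore $d(d+1)-2\omega\le p$, and the second term dominates. Thus $\Sigma\ll M^{p-k(k-1)/2+\epsilon}$, and the right side of \eqref{eq:flat2} is $O(X^{p-\theta+\epsilon}L^{-1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The first assertion follows from Lemma \ref{lem:reduce} and \eqref{eq:hua} with $k=K$. For the second, let $\theta$ be large and put $p=\theta^2-\theta+9\theta^{1/2}$. Let $E(\sigma)$ be the measure of the set of $\alpha\in[0,1]$ with $|g(\alpha)|\ge X^{1-\sigma}$. We claim that, for each fixed $\sigma\ge0$,
\begin{equation}\label{eq:level}
E(\sigma)\ll X^{p\sigma-\theta+\epsilon}.
\end{equation}
Granting this, take $\sigma=\epsilon,2\epsilon,\ldots,1$, where $1/\epsilon$ is an integer. Splitting $[0,1]$ according to the size of $|g|$, we obtain $\int_0^1|g|^p\d\alpha\ll X^{p-\theta+(p+1)\epsilon}$. The theorem then follows from $|g(-\alpha)|=|g(\alpha)|\le X$ and Lemma \ref{lem:reduce}.

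To prove \eqref{eq:level}, write $\sigma=z/(2\theta)$, and put $m=\lceil2\theta^{1/2}\rceil$ and $k=K-m$. In the estimates for exponents below, the $O$-terms have absolute constants.

\smallskip
\emph{Case 1: $z\ge1+2\theta^{-1/2}$.} Put $y=\theta-k=2\theta^{1/2}+O(1)$. Covering $[0,1]$ by $O(X^y)$ intervals and using \eqref{eq:hua}, we get $E(\sigma)\ll X^{y+k(k+1)\sigma-\theta+\epsilon}$. This suffices, since
\[ k(k+1)+y/\sigma=\theta^2+\theta+y^2-y-2y\theta(1-1/z)\le\theta^2-3\theta+O(\theta^{1/2})<p. \]

\smallskip
\emph{Case 2: $1/5\le z\le1+2\theta^{-1/2}$.} Take $a=b/\theta$, where $b=2-z+\frac{17}{4}\theta^{-1/2}$. For large $\theta$ we have $aK<2$ and
\[ a(k+1)\ge(1+\tfrac94\theta^{-1/2})(1-2\theta^{-1/2})>1, \]
so \eqref{eq:params} holds. By Lemma \ref{lem:two} and Chebyshev's inequality,
\[ E(\sigma)\ll X^{\epsilon-\theta}\big(X^{p_1\sigma-1+a}+X^{p_0\sigma+3+Z}\big),\qquad Z=\sum_{j=k+2}^K(2-aj). \]
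We have $\lambda=\theta+b+O(1/\theta)$, so $p_1=\theta^2+(2b-1)\theta+O(1)$. As $z+1/z\ge2$, it follows that
\[ p_1-(1-a)/\sigma=\theta^2-\theta+2\theta(2-z-1/z)+\tfrac{17}{2}\theta^{1/2}+O(1)\le p. \]
This deals with the first term. For the second, write $j=K-i$ and use $m^2/(2\theta)=2+O(\theta^{-1/2})$ to obtain
\[ Z\le\sum_{i=0}^{m-2}\Big(z-\tfrac{17}{4}\theta^{-1/2}+\frac{bi}{\theta}\Big)=(m-1)z-\tfrac{17}{2}+2b+O(\theta^{-1/2}). \]
On the other hand $p\ge(K-1)(K-2)$, so
\[ (p-p_0)\sigma\ge\frac z\theta\sum_{j=k+1}^{K-2}j=(m-4)z+O(\theta^{-1/2}). \]
Hence $3+Z-(p-p_0)\sigma\le z-\frac32+O(\theta^{-1/2})<0$, which proves \eqref{eq:level} in this case.

\smallskip
\emph{Case 3: $0\le z\le1/5$.} Take $a=4/\theta$, so that \eqref{eq:params} holds and $aK\ge4$. Since $\Delta=o(X^{K-2-\theta})$, Lemma \ref{lem:spacing}(iii) shows that $g=g^\flat$ on $[X^{K-2-\theta},1]$. We use \eqref{eq:flat} on this interval, and \eqref{eq:hua} with $K-2$ in place of $k$ on $[0,X^{K-2-\theta}]$. This gives
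\[ E(\sigma)\ll X^{\epsilon-\theta}\big(X^{(K-1)(K-2)\sigma}+X^{p_1\sigma-1+a}\big). \]
Now $(K-1)(K-2)\le p$ and $p_1=\theta^2+7\theta+O(1)$. Thus $(p_1-p)\sigma\le\frac45+O(1/\theta)\le1-a$, and \eqref{eq:level} follows again.
\end{proof}

\section{Mean Value Estimates for Almost Every Exponent}\label{sec:ae}

Fix integers $2\le J\le k$, and put
\[ l=k(k+1)/2,\qquad u=k-J/2. \]
Let $\Theta\subset(1,Ju]$ be a compact interval containing no integer. For $\mathbf x$ in the set $\mathcal X=(\mathbb Z\cap(X,2X])^l$, which has $X^l$ elements, define
\[ F_{\mathbf x}(\theta)=(x_1/X)^\theta+\cdots+(x_l/X)^\theta. \]
If two of these functions agree closely on an interval of length $X^{-u}$, then several of their derivatives agree as well. This gives a system of inequalities, for which decoupling is much more efficient than it is for one inequality. Lemma \ref{lem:energy} then converts this information into a bound at a typical single point $\theta$.

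\begin{lemma}\label{lem:jets}
Uniformly for $\theta\in\Theta$ and $0\le b\le Ju$, the number of $(\mathbf x,\mathbf y)\in\mathcal X^2$ with
\[ |F_{\mathbf x}^{(j)}(\theta)-F_{\mathbf y}^{(j)}(\theta)|\le j!\,X^{uj-b}\qquad(0\le j<J) \]
is $O(X^{2l-b+\epsilon})$.
\end{lemma}

\begin{proof}
Let $i$ be the least positive integer for which $b':=b-u(i-1)\le k$. Since $u\le k$, we have $i\le J$. We retain only the inequalities with $j<i$. Their right sides are $O(X^{-k})$ for $j<i-1$, and $O(X^{-b'})$ for $j=i-1$.

Let $\bG$ be the curve \eqref{eq:curve} with $i$ in place of $J$, and put $\mathbf s(\mathbf x)=\bG(x_1/X)+\cdots+\bG(x_l/X)$. The last $i$ coordinates of $\mathbf s(\mathbf x)$ are $F_{\mathbf x}(\theta),\ldots,F^{(i-1)}_{\mathbf x}(\theta)$. For $R\subseteq\R^k$, let $N(R)$ count the $\mathbf x\in\mathcal X$ with $\mathbf s(\mathbf x)\in R$. Lemma \ref{lem:dec}, with $L=X$ and $p=2l$, shows that the average of $|\sum_{X<x\le2X}e(\boldsymbol\xi\cdot\bG(x/X))|^{2l}$ over a cube of side $X^k$ is $O(X^{l+\epsilon})$. Inserting a product of Fej\'er kernels, we deduce that
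\[ \sum_QN(Q)^2\ll X^{l+\epsilon}, \]
where $Q$ runs over a grid of cubes of side $X^{-k}$.

Group these cubes into regions $R$ which are unrestricted in the first $k-i$ coordinates, have side $X^{-k}$ in the next $i-1$, and have side $\asymp X^{-b'}$ in the last. A pair counted by the lemma has $\mathbf s(\mathbf x)$ and $\mathbf s(\mathbf y)$ in regions at most $O(1)$ steps apart, so the number of pairs is $O(\sum_RN(R)^2)$. For $j\le k-i$, the $j$th coordinate of $\mathbf s(\mathbf x)$ takes only $O(X^j)$ values. Hence each $R$ contains $O(X^{(k-i)(k-i+1)/2+k-b'})$ cubes with $N(Q)\ne0$. By Cauchy's inequality, $\sum_RN(R)^2\ll X^{\eta+\epsilon}$, where
\[ \eta=l+\tfrac12(k-i)(k-i+1)+k-b'=2l-b-\tfrac12(i-1)(J-i)\le2l-b.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ae} and \ref{thm:general}]
Put $\delta=X^{-Ju}$ and $q=J/(J-1)$, and define
\[ \phi_\theta(y)=\delta^{-1}X^{-l}\,\#\{\mathbf x\in\mathcal X:|F_{\mathbf x}(\theta)-y|\le\delta/4\}. \]
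Fix $\theta_0\in\Theta$. By Taylor's theorem, for $0\le v\le1$ we have
\[ F_{\mathbf x}(\theta_0+vX^{-u})=P_{\mathbf x}(v)+O(\delta),\qquad P_{\mathbf x}(v)=\sum_{j<J}\frac{F^{(j)}_{\mathbf x}(\theta_0)}{j!}X^{-uj}v^j. \]
The polynomials $P_{\mathbf x}$ have bounded coefficients. Lemma \ref{lem:jets}, with $X^{-b}=\rho$, shows that they satisfy the hypothesis of Lemma \ref{lem:energy} with $N=X^l$ and $A\ll X^\epsilon$. Therefore the average of $\|\phi_\theta\|_q^q$ over $\theta_0\le\theta\le\theta_0+X^{-u}$ is $O(X^\epsilon)$. Covering $\Theta$ by such intervals, we find that
\[ \int_\Theta\|\phi_\theta\|_q^q\d\theta\ll X^\epsilon. \]
For each $\eta>0$, the set of $\theta\in\Theta$ with $\|\phi_\theta\|_q^q>X^{2\eta}$ thus has measure $O(X^{-\eta})$, which is summable over powers of two. Apply the Borel--Cantelli lemma with $\eta=1,\frac12,\frac13,\ldots$. For almost every $\theta\in\Theta$, we conclude that $\|\phi_\theta\|_q\ll_{\theta,\epsilon}X^\epsilon$ for every $\epsilon>0$.

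The Fourier transform of $\phi_\theta$ satisfies
\[ |\widehat{\phi_\theta}(\xi)|=\Big|\frac{\sin(\pi\xi\delta/2)}{\pi\xi\delta}\Big|\,\big|X^{-1}g(\xi X^{-\theta})\big|^l. \]
The first factor is at least $1/\pi$ for $|\xi|\le X^\theta$, because $X^\theta\le1/\delta$. Since $1<q\le2$ and the exponent dual to $q$ is $J$, the Hausdorff--Young inequality gives
\[ X^{\theta-Jl}\int_{-1}^1|g(\alpha)|^{Jl}\d\alpha\ll\|\widehat{\phi_\theta}\|_J^J\le\|\phi_\theta\|_q^J\ll X^\epsilon \]
for almost every $\theta\in\Theta$. The trivial bound for $g$ and Lemma \ref{lem:reduce} now yield \eqref{eq:mean} for $2r\ge Jl$. Countably many intervals $\Theta$ cover the non-integers in $(1,Ju]$, so Theorem \ref{thm:general} follows.

For Theorem \ref{thm:ae}, discard the exceptional null sets for all pairs $(J,k)$. Given $\theta>3$, put $y=(2\theta/3)^{1/2}>\sqrt2$, and take $J=\lceil y\rceil$ and $k=2J$. Then $J(k-J/2)=3J^2/2\ge\theta$, while
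\[ Jk(k+1)/2=J^2(2J+1)\le2y^3+7y^2+8y+3\le2y^3+15y^2=\tfrac{4\sqrt6}{9}\theta^{3/2}+10\theta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:G}]
It suffices to show that if \eqref{eq:mean} holds, then both asymptotic formulae hold for $s>2r$. The deduction is the standard one, as in \cite{AZ,Pou}. Put $P=(2\Lambda)^{1/\theta}$ and $f(\alpha)=\sum_{x\le P}e(\alpha x^\theta)$. Since $r\ge\theta$, a dyadic decomposition gives $\int_{-\kappa}^\kappa|f|^{2r}\d\alpha\ll P^{2r-\theta+\epsilon}$ for fixed $\kappa \ge 1$.

Let $\psi$ be the Beurling--Selberg majorant or minorant of $\chi_{(-\tau,\tau)}$ with $\widehat\psi$ supported in $[-\kappa,\kappa]$, so that $\widehat\psi(0)=2\tau+O(1/\kappa)$. For large $\Lambda$, the number of solutions lies between the two values of $\int f(\alpha)^se(-\alpha\Lambda)\widehat\psi(\alpha)\d\alpha$. For $P^{1/2-\theta}\le|\alpha|\le P$, van der Corput's derivative tests \cite[Chapter 2]{GK} give $f(\alpha)\ll P^{1-c}$ for some $c>0$. So this range contributes $o(P^{s-\theta})$. For $|\alpha|\le P^{1/2-\theta}$ we have $f(\alpha)=I(\alpha)+O(1)$, where
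\[ I(\alpha)=\int_0^Pe(\alpha t^\theta)\d t\ll P(1+P^\theta|\alpha|)^{-1/\theta}. \]
As $\int_\R I(\alpha)^se(-\alpha\Lambda)\d\alpha=\mathfrak J_s(\Lambda)$, this range contributes $(\widehat\psi(0)+o(1))\mathfrak J_s(\Lambda)$. Letting $\kappa\to\infty$ proves the formula for the inequality.

For the equation, take $\Lambda=N$ and integrate $\widetilde f(\alpha)^se(-\alpha N)$ over $[-\frac12,\frac12]$, where $\widetilde f(\alpha)=\sum_{x\le P}e(\alpha\lfloor x^\theta\rfloor)$. The $2r$th moment of $\widetilde f$ is at most $V(\mathbb N\cap[1,P];r)$, which is $O(P^{2r-\theta+\epsilon})$ by \eqref{eq:fejer}. For $|\alpha|\le P^{1/2-\theta}$ we still have $\widetilde f(\alpha)=I(\alpha)+O(1)$. For the remaining $\alpha$, truncate the Fourier series of $e(-\alpha\{t\})$ at a small power of $P$, and control the error by the Erd\H os--Tur\'an inequality. The above bound for $f$ then gives $\widetilde f(\alpha)\ll P^{1-c'}$ for some $c'>0$, and the argument concludes as before.
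\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The recent preprint \cite{JO} is needed only for the second part of Theorem \ref{thm:all}, and there only to turn $+\theta$ into $-\theta$. If one takes $p_1=\lambda(\lambda+1)$ in Lemma \ref{lem:two}, then the case $\omega=0$ of Lemma \ref{lem:JO} suffices, and the same proof gives \eqref{eq:mean} for $2r\ge\theta^2+\theta+9\theta^{1/2}$ when $\theta$ is large. Theorems \ref{thm:ae} and \ref{thm:general} do not use \cite{JO}.

One expects the diagonal solutions to be the only obstruction to \eqref{eq:mean}.

\begin{conjecture}\label{conj}
For every non-integer $\theta>1$, the estimate \eqref{eq:mean} holds for all integers $r\ge\theta$.
\end{conjecture}

For $1<\theta<2$ this follows from a theorem of Robert and Sargos \cite{RS}. We have not proved it for any $\theta>2$, nor for almost all $\theta$ in any interval beyond $2$.

It is easy to see where each argument stops. In Section \ref{sec:all} the critical case is $\sigma\approx1/(2\theta)$. There the saving from the position of the short interval has been used in full, and the remaining input is a mean value of Vinogradov type at its critical exponent. In Theorem \ref{thm:general}, the conditions $J\le k$ and $\theta\le Jk$ force $Jk^2\ge\theta^{3/2}$. A version of Lemma \ref{lem:jets} with $l\ll\theta$ and $Ju\ge\theta$, but with $J$ much smaller than $\theta^{1/2}$, would give \eqref{eq:mean} for almost every $\theta$ with $r\ll J\theta$. Such a result appears to need more than decoupling.

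\begin{thebibliography}{99}

\bibitem{AZ} G. I. Arkhipov and A. N. Zhitkov, \emph{Waring's problem with nonintegral exponent}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 1138--1150.

\bibitem{Bha} A. Bhargava, \emph{Mean value estimates for a real-exponent analogue of Waring's problem}, arXiv:2608.18356.

\bibitem{Bou} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. 296 (2017), 30--40.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) 184 (2016), 633--682.

\bibitem{Des} J.-M. Deshouillers, \emph{Probl\`eme de Waring avec exposants non entiers}, Bull. Soc. Math. France 101 (1973), 285--295.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998; arXiv:1912.09798.

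\bibitem{HB} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. 296 (2017), 88--103.

\bibitem{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in Fractal Geometry and Stochastics II, Birkh\"auser, 2000, 39--65.

\bibitem{Pou} C. Poulias, \emph{Diophantine inequalities of fractional degree}, Mathematika 67 (2021), 949--980.

\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. 591 (2006), 1--20.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function for small non-integer powers}, arXiv:2107.07092.

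\bibitem{Wang} X. Wang, \emph{A technical note on exponential sums and small cap decoupling}, arXiv:2611.41762.

\bibitem{WooAF} T. D. Wooley, \emph{The asymptotic formula in Waring's problem}, Int. Math. Res. Not. (2012), no. 7, 1485--1504.

\bibitem{WooNEC} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) 118 (2019), 942--1016.

\bibitem{Zahl} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894 (numbering as in the revised version).

\end{thebibliography}

\end{document}
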